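\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pred}[1]{#1\mathord{\downarrow}}
\newcommand{\cone}[1]{#1\mathord{\uparrow}}
\newcommand{\tp}{\mathrm{top}\,}
\newcommand{\cl}{\mathrm{cl}\,}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem*{main}{Main Theorem}
\newtheorem*{unnumbered}{Theorem}

\title[Stationary Spaces and the Baumgartner-Hajnal Theorem]
{Stationary Spaces and the Topological Baumgartner-Hajnal Theorem
for Trees, Metric Spaces and Linear Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brodsky showed that a stationary subtree always has nodes that reflect into
elementary submodels. We turn this property into a definition of
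\emph{stationary space}, and prove the following in ZFC:
\begin{main}
Let $X$ be a first countable stationary space, let $0<\alpha<\omega_1$, and
colour the pairs of points of $X$ with finitely many colours. Then some
continuous injection from $\omega^\alpha+1$ into $X$ has homogeneous range.
\end{main}
One consequence extends both Todorcevic's partition theorem for nonspecial
trees and Schipperus's topological Baumgartner-Hajnal Theorem:
\begin{unnumbered}
Every finite colouring of the comparable pairs of a nonspecial tree has closed
homogeneous chains of all countable order types.
\end{unnumbered}
We also show that a metrizable space satisfies $X\to(\tp\alpha)^2_k$ for all
countable $\alpha$ and finite $k$ exactly when it is not $\sigma$-discrete, and
that for subspaces of linearly ordered spaces all these relations follow from
$X\to(\tp\omega+1)^2_2$.
\end{abstract}

\maketitle
\tableofcontents

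\section{Introduction and Background}

\subsection{Partition Calculus for Orders and for Spaces}

Baumgartner and Hajnal~\cite{BH} proved that $\omega_1\to(\alpha)^2_k$ for all
countable $\alpha$ and finite $k$, and that the same is true of every linear
order $L$ with $L\to(\omega)^1_\omega$. Their theorem has been strengthened in
two directions. Todorcevic~\cite{To85} enlarged the class of ambient orders,
to all nonspecial trees and all partial orders $P$ with
$P\to(\omega)^1_\omega$. Schipperus~\cite{Sc} improved the conclusion:
settling problems of Laver and Weiss (see~\cite{We,JZ}), he showed that in
$\omega_1$ and in $\mathbb R$ the homogeneous set can be taken to be closed.

This leaves the problem of proving the topological theorem in a generality
comparable to that of the order-theoretic one. Does it hold for every
nonspecial tree? Which metric spaces, and which linearly ordered spaces,
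satisfy it? To our knowledge these questions have remained open. We answer all
three.

\subsection{Nonspecial Trees and Reflection}

A tree is \emph{special} if it is covered by countably many antichains.
Building on~\cite{To81}, Brodsky~\cite{Br} defined the stationary subsets of a
tree. He attached an elementary submodel $N_t$ to each node $t$, and observed
that almost every $t$ is \emph{eligible}: no set in $N_t$ can tell $t$ apart
from its predecessors. This observation drives his extension to trees of the
balanced Baumgartner-Hajnal-Todorcevic Theorem.

Eligibility has a topological meaning: $t$ is a limit of points of $N_t$ that
share any given property of $t$ expressible in $N_t$. In
Section~\ref{sec:stationary} we call a space \emph{stationary} if it has such
points. No other feature of the tree is needed:

\begin{theorem}[Main Theorem]\label{main}
Let $X$ be a first countable stationary space, let $0<\alpha<\omega_1$, let $k$
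be finite, and let $c:[X]^2\to k$. Then there is a continuous injection
$h:\omega^\alpha+1\to X$ whose range is homogeneous for $c$. In particular, if
$X$ is Hausdorff then $X\to(\tp\alpha)^2_k$.
\end{theorem}

The questions above are answered by the next two theorems.

\begin{theorem}\label{trees}
For all $\alpha<\omega_1$ and all finite $k$,
\[
\text{nonspecial tree }\to(\cl\alpha)^2_k .
\]
If the tree has height $\omega_1$, the closed homogeneous chain can be found
inside any prescribed stationary subtree.
\end{theorem}

\begin{theorem}\label{dichotomy}
Let $X$ be a regular space with a point-countable base, or a subspace of a
linearly ordered space. Then the following are equivalent:
\begin{enumerate}
\item $X\to(\tp\omega+1)^2_2$;
\item $X\to(\tp\alpha)^2_k$ for all $\alpha<\omega_1$ and all finite $k$.
\end{enumerate}
If $X$ is first countable, they hold iff $X$ is not left-separated. If $X$ is
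metrizable, they hold iff $X$ is not $\sigma$-discrete.
\end{theorem}

\section{Notation}

The letter $k$ always denotes a positive integer. Ordinals carry the order
topology, and $\omega^\alpha$ is ordinal exponentiation. For a space $X$, the
relation $X\to(\tp\alpha)^2_k$ says that every $c:[X]^2\to k$ is constant on
$[Y]^2$ for some subspace $Y$ homeomorphic to $\alpha$.

Regular spaces are Hausdorff. A space is \emph{$\sigma$-discrete} if it is a
countable union of discrete subspaces. It is \emph{left-separated} if it has a
well-ordering $\prec$ for which every set $\{y:y\prec x\}$ is closed. A base is
\emph{point-countable} if each point lies in only countably many of its
members. Every metrizable space has such a base. A \emph{GO-space} is a linear
order with a topology that includes the order topology and has a base of convex
sets. Subspaces of linearly ordered spaces are GO-spaces, and GO-spaces are
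regular.

In a tree, $\pred t$ is the set of nodes strictly below $t$. The \emph{tree
topology} has as a base the intervals $(s,t]$ and the singletons of minimal
nodes. It is first countable when the height is at most $\omega_1$, but it need
not be Hausdorff. A chain $C$ in a tree is \emph{closed} if $C\cap\pred t$ is
cofinal in $\pred t$ whenever $t$ occupies a limit position in $C$. For a
well-ordered chain in a general partial order, we ask instead that such a $t$
be the least upper bound of its predecessors in $C$. In both settings
$P\to(\cl\alpha)^2_k$ says that every colouring of the comparable pairs with
$k$ colours has a closed homogeneous chain of order type $\alpha$.

We use freely that a countable element of an elementary submodel of
$H(\Theta)$ is a subset of that submodel.

\section{A Theory of Stationary Spaces}\label{sec:stationary}

\subsection{Eligible Points}

\begin{definition}
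Let $X$ be a space and let $N\prec H(\Theta)$. A point $x\in X$ is
\emph{$N$-eligible} if $x\notin N$ and
\[
x\in\overline{B\cap N}\qquad
\text{for every $B\in N$ with $x\in B\subseteq X$.}
\]
The space $X$ is \emph{stationary} if, for every sufficiently large regular
$\Theta$ and every $z\in H(\Theta)$, there is a countable $N\prec H(\Theta)$
with $z\in N$ for which an $N$-eligible point exists.
\end{definition}

In two familiar classes of spaces, it is enough to check the case $B=X$.

\begin{lemma}\label{closure-points}
Suppose $X$ has a point-countable base or is a GO-space. Let $N\prec H(\Theta)$
contain $X$, its topology, and the base or the ordering. Then every
$x\in\overline{X\cap N}\setminus N$ is $N$-eligible.
\end{lemma}

\begin{proof}
Fix $B\in N$ with $x\in B\subseteq X$.

In the first case, let $U$ be a member of the base containing $x$, and choose
$y\in U\cap N$. The basic sets containing $y$ form a countable element of $N$,
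so $U\in N$. As $B\cap U$ is nonempty, it meets $N$.

In the second case we may assume, by symmetry, that $x$ is in the closure of
the points of $X\cap N$ below it. Let $U$ be a convex neighbourhood of $x$, and
choose $a\in U\cap N$ with $a<x$. Suppose that $B\cap N\cap(a,x)$ is empty. The
set
\[
I=\{y\geq a: B\cap(a,y]=\emptyset\}
\]
belongs to $N$ and lies strictly below $x$. By elementarity it includes
$[a,x)\cap N$, so $x\in\overline I$. At most one point of $\overline I$ lies
strictly above all of $I$. Hence $x\in N$, a contradiction. So $B\cap N$
meets~$U$.
\end{proof}

\subsection{Stationary Subtrees}

Let $T$ be a tree of height $\omega_1$ with a root. Write $\cone t$ for the set
of nodes strictly above $t$, except that $\cone t=T$ when $t$ is the root.
Following~\cite{Br}, a subset of $T$ is \emph{nonstationary} if it has the form
$\bigcup_{t\in T}(A_t\cap\cone t)$ with every $A_t$ special. Otherwise it is a
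\emph{stationary subtree}. We quote two facts. The first is the Pressing-Down
Lemma for Trees. The second combines Brodsky's construction of nice collections
of submodels with his lemma that the ineligible nodes form a nonstationary set.

\begin{theorem}[\cite{To81}, \cite{Br}]\label{brodsky}
Let $T$ be as above.
\begin{enumerate}
\item The nonstationary sets form an ideal, which is proper if $T$ is
nonspecial.
\item Let $\Theta$ be a large regular cardinal and let $z\in H(\Theta)$. There
are countable $N_t\prec H(\Theta)$, for $t\in T$, with $z\in N_t$ and
$\pred t\subseteq N_t$, such that every $t$ outside a nonstationary set
satisfies
\[
(\forall B\in N_t)\,[\,\pred t\subseteq B\implies t\in B\,].
\tag{$*$}\label{star}
\]
\end{enumerate}
\end{theorem}

\begin{lemma}\label{subtree-stationary}
Every stationary subtree $S\subseteq T$ is a stationary space, in the topology
inherited from $T$.
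\end{lemma}

\begin{proof}
Given $z$, apply Theorem~\ref{brodsky}(2) to the triple $(z,T,S)$, and choose
$t\in S$ satisfying~\eqref{star}. Then $t\notin N_t$, since otherwise
$B=\pred t$ would violate~\eqref{star}. In particular $t$ is not the root. Let
$B\in N_t$ with $t\in B\subseteq S$, and let $s<t$. The set
$(T\setminus B)\cup\pred s\cup\{s\}$ belongs to $N_t$ and omits $t$.
By~\eqref{star} it omits some $r<t$. Then $r\in B\cap(s,t)$, and $r\in N_t$. So
$t$ is $N_t$-eligible.
\end{proof}

\subsection{Left-Separated Spaces}

The next two lemmas supply the negative half of Theorem~\ref{dichotomy}, and we
claim no novelty for their methods. The first is essentially Fleissner's
argument~\cite{Fl}. For colourings like the one in the second,
see~\cite{Ba,GS,RT}.

\begin{lemma}\label{get-left-separated}
Let $X$ be a first countable Hausdorff space that has a point-countable base or
is a GO-space. If $X$ is not stationary, then it is left-separated.
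\end{lemma}

\begin{proof}
By Lemma~\ref{closure-points}, there are $\Theta$ and $z$ such that
$X\in H(\Theta)$ and $X\cap N$ is closed for every countable
$N\prec H(\Theta)$ containing $z$. Call $M$ a \emph{model} if
$z\in M\prec H(\Theta)$. Any sequence in a model lies in a countable submodel
containing $z$. By first countability, $X\cap M$ is therefore closed for every
model $M$.

We show by induction on $|M|$ that $X\cap M$ is left-separated. If $M$ is
countable, enumerate $X\cap M$ in type at most $\omega$. Otherwise write $M$ as
the union of a continuous increasing chain of smaller models $M_\xi$, and let
$\prec_\xi$ left-separate $X\cap M_\xi$. Order the points of $X\cap M$ first by
the least $\xi$ for which they belong to $M_\xi$, and then by $\prec_\xi$. The
set of predecessors of a point $x\in M_{\xi+1}\setminus M_\xi$ is
\[
(X\cap M_\xi)\cup\{y:y\prec_{\xi+1}x\},
\]
which is closed. The same is clear for $x\in M_0$. Finally, take
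$M=H(\Theta)$.
\end{proof}

\begin{lemma}\label{negative}
If $X$ is regular and left-separated, then $X\not\to(\tp\omega+1)^2_2$.
\end{lemma}

\begin{proof}
Let $\prec$ left-separate $X$. For each $a$ choose an open $V_a\ni a$ whose
closure contains no point $\prec a$. For $a\prec b$, give $\{a,b\}$ colour $1$
if $b\in V_a$, and colour $0$ otherwise.

Let $x_n\to x$, with all these points distinct. Passing to a subsequence, we
may assume that every $x_n$ is in $V_x$ and that
$x\prec x_0\prec x_1\prec\cdots$. Then $\{x,x_0\}$ has colour $1$. But
$x\notin\overline{V_{x_0}}$, so $\{x_0,x_n\}$ has colour $0$ for large $n$.
\end{proof}

\section{The Topological Baumgartner-Hajnal Theorem:
Background and Motivation}

The two results closest to ours are these.

\begin{theorem}[Todorcevic~{\cite[Theorem~1]{To85}}]\label{todorcevic}
Every nonspecial tree $T$ satisfies $T\to(\alpha)^2_k$ for all
$\alpha<\omega_1$ and all finite $k$.
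\end{theorem}

\begin{theorem}[Schipperus~\cite{Sc}]\label{schipperus}
For all $\alpha<\omega_1$ and all finite $k$, we have
$\omega_1\to(\tp\alpha+1)^2_k$ and $\mathbb R\to(\tp\alpha+1)^2_k$.
\end{theorem}

Both follow from the Main Theorem, and neither is used in its proof. The proof
also needs no forcing or absoluteness. (For the original theorem
of~\cite{BH}, such a proof was first given by Galvin~\cite{Ga}.)

Regular spaces that have a point-countable base and are not left-separated also
appear in the solution of Galvin's conjecture, by Raghavan and
Todorcevic~\cite{RT} from large cardinals and by Inamdar~\cite{In} in ZFC. There
one finds a copy of $\mathbb Q$ on which at most two colours occur. This does
not give Theorem~\ref{dichotomy}, since by Lemma~\ref{negative} a two-coloured
copy of $\mathbb Q$ need not include even one homogeneous copy of $\omega+1$.

Our main tool is the non-reflecting ideal determined by an elementary
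submodel. It was introduced in~\cite{BHT} and adapted to trees in~\cite{Br},
and we work with ultrafilters extending its dual filter. The sets $Z_a$ in
Lemma~\ref{step} play the role of Brodsky's iterated sets of reflection points.
Taking iterated limits of ultrafilters is in the tradition of the
Galvin--Glazer proof of Hindman's theorem, and presenting a countable ordinal
as a tree is a standard device in topological Ramsey theory (see~\cite{CH}).

The new ingredient is a notion of \emph{depth}. An ultrafilter has one depth
for each colour, measuring the closed homogeneous sets that can be built inside
its members. A pigeonhole argument raises one of these depths without lowering
the others, and compactness carries us through limit stages. Thus we never have
to choose the colour in advance.

\section{Limitations and Open Questions}

Theorem~\ref{trees} fails for every special tree~\cite{Ga}. Indeed, if
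$f:T\to\omega$ is injective on chains, colour $s<t$ according to whether
$f(s)<f(t)$. No chain of type $\omega+1$ is homogeneous. The goal cannot be
raised to $\omega_1$ either, because $\omega_1\not\to(\omega_1)^2_2$.

The number of colours must be finite. Let $X$ be first countable and $T_1$,
with decreasing local bases $\langle U_n(x)\rangle_{n<\omega}$. Colour
$\{a,b\}$ by the least $n$ such that $a\notin U_n(b)$ and $b\notin U_n(a)$. If
$x_l\to x$, then the colours of the pairs $\{x_l,x\}$ tend to infinity.

In~\cite{BH} and~\cite{To85} the hypothesis is a relation for colourings of
points. The literal topological analogue of that hypothesis is too weak:

\begin{example}
There is a first countable regular space $X$ with
$X\to(\tp\omega+1)^1_\omega$ and $X\not\to(\tp\omega+1)^2_2$.
\end{example}

\begin{proof}
Let $X$ consist of the functions from countable ordinals to $\omega$. The basic
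neighbourhoods of $x$ are the clopen sets
$\{x\}\cup\{y:y\supseteq x\cat n\text{ for some }n\geq m\}$, for $m<\omega$. Any
well-ordering that puts shorter functions first left-separates $X$, so
Lemma~\ref{negative} applies.

Now let $f:X\to\omega$. Countable chains in $X$ have upper bounds, so there are
$w\in X$ and $i<\omega$ such that every extension of $w$ has an extension with
value $i$. Choose $x\supseteq w$, and then $x_n\supseteq x\cat n$, all with
value $i$. Then $x_n\to x$.
\end{proof}

We do not know the answers to the following.

\begin{question}
Are the two conditions of Theorem~\ref{dichotomy} equivalent for every first
countable regular space?
\end{question}

\begin{question}
Let $T$ have height $\omega_1$. If $S\subseteq T$ includes closed homogeneous
chains of all countable types for every finite colouring, must $S$ be
stationary?
\end{question}

\section{Examples}

\begin{example}
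Theorem~\ref{trees} applies to Kurepa's tree of bounded well-ordered sets of
rationals, and to every Souslin tree. Neither has an uncountable chain.
\end{example}

\begin{example}
Every uncountable hereditarily separable space is stationary. Indeed, each
$B\in N$ has a countable dense subset in $N$, so every point outside $N$ is
eligible. Give an uncountable set of reals the topology generated by the
intervals $(a,b]$. Its compact subsets are well-ordered and closed in
$\mathbb R$. The Main Theorem thus yields closed increasing homogeneous chains
inside any uncountable set of reals.
\end{example}

\begin{example}
For each countable limit ordinal $\delta$, choose an increasing sequence
$\ell_\delta$ of type $\omega$ cofinal in $\delta$. Stone's space~\cite{St}
consists of these sequences, with the first-difference metric. All its
separable subspaces are countable, so it includes no uncountable set of reals.
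It is stationary by Lemma~\ref{closure-points}, since
$\ell_\delta\in\overline{X\cap N}\setminus N$ for $\delta=N\cap\omega_1$.
\end{example}

\begin{example}
A first countable compact Hausdorff space $X$ satisfies $X\to(\tp\alpha)^2_k$
for all $\alpha<\omega_1$ and all finite $k$ iff it is uncountable.
\end{example}

\begin{proof}
If $X$ is countable, use Lemma~\ref{negative}. If $X$ is uncountable then it is
not scattered, so some closed $Y\subseteq X$ has an irreducible continuous map
$f$ onto $2^\omega$. We check that $Y$ is stationary. Let $N$ be a countable
elementary submodel containing $Y$ and $f$. Choose $y\in Y$ such that $f(y)$
lies in no nowhere dense set from $N$. Then $y\notin N$.

Let $B\in N$ with $y\in B\subseteq Y$. The point $f(y)$ is not on the boundary
of $\overline{f[B]}$, so it has a clopen neighbourhood
$O\subseteq\overline{f[B]}$. Given an open $U\ni y$, irreducibility provides a
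nonempty clopen $O'\subseteq O$ with $f^{-1}[O']\subseteq U$. The set
$B\cap f^{-1}[O']$ is nonempty and belongs to $N$, so it meets $N$.
\end{proof}

\section{From Stationary Spaces to Trees, Metric Spaces and Orders}

Here we derive the applications, assuming the Main Theorem.

\begin{proof}[Proof of Theorem~\ref{trees}]
We may add a root to the tree $T$. If $T$ has a node of height $\omega_1$, we
may replace $T$ by the predecessors of that node. So assume that $T$ has height
$\omega_1$, and let $S$ be a stationary subtree. By
Theorem~\ref{brodsky}(1), $S=T$ is one possibility. We may also assume
$\alpha>0$.

Extend the given colouring by assigning a new colour to the incomparable pairs.
By Lemma~\ref{subtree-stationary} and the Main Theorem, there is a continuous
injection $h:\omega^\alpha+1\to S$ with homogeneous range $C$. Since
$h(n)\to h(\omega)$, some two points of $C$ are comparable. Hence $C$ is a
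chain.

The downward closure of $C$ is order-homeomorphic to an ordinal, and so is
Hausdorff. As $C$ is compact, it is a closed chain homeomorphic to
$\omega^\alpha+1$. It has a point of Cantor--Bendixson rank $\alpha$, so its
order type exceeds $\omega^\alpha\geq\alpha$. Its initial segment of type
$\alpha$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Clearly (2) implies (1). Suppose first that $X$ is first countable, as it must
be if it has a point-countable base. By Lemma~\ref{negative}, (1) implies that
$X$ is not left-separated. That in turn implies (2), by
Lemma~\ref{get-left-separated} and the Main Theorem.

Next let $X$ be any GO-space. Declare $[x,\rightarrow)$ open whenever $x$ is not
the limit of a sequence of smaller points, and make the symmetric change on the
other side. This gives a first countable GO-space $X'$, with a finer topology
and the same convergent sequences. If $X$ satisfies (1), then so does $X'$.
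Hence $X'$ satisfies (2). Compact subspaces of $X'$ have the same topology in
$X$, so $X$ satisfies (2).

Finally let $(X,d)$ be a metric space. If $\prec$ left-separates $X$, then $X$
is the union of the discrete sets
$\{a: d(a,b)\geq 2^{-n}\text{ for all }b\prec a\}$, for $n<\omega$. Conversely,
a discrete $D\subseteq X$ is the union of the closed discrete sets
$\{a\in D: d(a,b)\geq 2^{-n}\text{ for all }b\in D\setminus\{a\}\}$. So a
$\sigma$-discrete $X$ can be partitioned into closed discrete sets $D_n$. Any
well-ordering that lists $D_0,D_1,\dots$ in turn left-separates $X$.
\end{proof}

Todorcevic's transfer from trees to partial orders also has a closed version.
It applies, for instance, to $(\mathcal P(\omega),\subset)$.

\begin{theorem}
Let $P$ be a partial order with $P\to(\omega)^1_\omega$, in which every bounded
increasing $\omega$-sequence has a least upper bound. Then
$P\to(\cl\alpha)^2_k$ for all $\alpha<\omega_1$ and all finite $k$.
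\end{theorem}

\begin{proof}
Let $\sigma'P$ be the tree of well-ordered chains of $P$ that have a maximum,
ordered by end-extension. By~\cite[Theorem~9]{To85}, the hypothesis
$P\to(\omega)^1_\omega$ implies that $\sigma'P$ is nonspecial. Let $T$ consist
of the countable closed members of $\sigma'P$.

A countable member of $\sigma'P$ can be closed by inserting least upper bounds,
and this operation is strictly increasing. If $P$ has a chain of type
$\omega_1$, it produces an uncountable chain in $T$. Otherwise it maps all of
$\sigma'P$ into $T$. In either case $T$ is nonspecial. The map $\max:T\to P$ is
strictly increasing and takes closed chains to closed chains. Pull the
colouring back along this map and apply Theorem~\ref{trees}.
\end{proof}

\section{Ultrafilters Determined by Elementary Submodels}

For the rest of the paper, fix a space $X$ and a colouring $c:[X]^2\to k$. Fix
also a regular $\theta>2^{\aleph_0}$ with $X,\mathcal P(X),c\in H(\theta)$.

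A point together with a model will serve as a substitute for a node of a tree.

\begin{definition}
A \emph{node} is a pair $s=(x_s,M_s)$, where $M_s\prec H(\theta)$ is countable,
$X,c\in M_s$, and $x_s\in X\setminus M_s$. Let $E$ be the set of nodes. For
$s\in E$, $y\in X$ and $j<k$, put
\[
\pred s=E\cap M_s,\qquad
c_j(y)=\{r\in E: x_r\neq y\text{ and }c\{x_r,y\}=j\}.
\]
\end{definition}

If $r\in\pred s$, then $x_r\in M_s$ and $M_r\subseteq M_s$, and hence
$\pred r\subseteq\pred s$. For an ultrafilter $p$ on $\pred s$ and a set
$A\subseteq E$, we write $A\in p$, and say that $p$ \emph{contains} $A$, to mean
$A\cap\pred s\in p$.

\begin{definition}
For a node $s$, let $\beta_s$ be the set of ultrafilters on $\pred s$ that
contain all the following sets:
\begin{itemize}
\item[(R1)] $\{r:x_r\in U\}$, for $U$ an open neighbourhood of $x_s$;
\item[(R2)] $\{r:x_r\in B\}$, for $B\in M_s$ with $x_s\in B\subseteq X$;
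\item[(R3)] $\{r:a\in M_r\}$, for $a\in M_s$.
\end{itemize}
\end{definition}

Thus $\beta_s$ is a closed, possibly empty, subset of the Stone space of
$\pred s$. Each $p\in\beta_s$ is an element of $H(\theta)$, because
$\theta>2^{\aleph_0}$. It contains $c_j(x_s)$ for exactly one $j<k$, because
$x_s\notin M_s$.

Suppose $u\in\beta_s$, and $q_r\in\beta_r$ is given for all $r$ in some member
of $u$. We define an ultrafilter on $\pred s$ by
\[
\lim_{r\to u}q_r=\bigl\{A\subseteq\pred s:\{r:A\in q_r\}\in u\bigr\}.
\]

\begin{lemma}\label{limit}
The ultrafilter $\lim_{r\to u}q_r$ belongs to $\beta_s$.
\end{lemma}

\begin{proof}
Let $U$, $B$ and $a$ be as in (R1)--(R3). For $u$-almost every $r$ we have
$x_r\in U$, $x_r\in B$, $B\in M_r$ and $a\in M_r$. For such $r$, the ultrafilter
$q_r$ contains each of the three corresponding sets.
\end{proof}

\begin{definition}
Fix $j<k$. We define two notions by simultaneous recursion on the ordinal
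$\gamma$.
\begin{itemize}
\item An ultrafilter $p\in\beta_s$ is \emph{$(j,\gamma)$-deep} if, for every
$\delta<\gamma$, every $A\in p$ has a $(j,\delta)$-witness at $s$.
\item A \emph{$(j,\gamma)$-witness for $A$ at $s$} is a pair $(r,q)\in M_s$ such
that $r\in A\cap\pred s$, $q\in\beta_r$ is $(j,\gamma)$-deep, and
$A\cap c_j(x_r)\in q$.
\end{itemize}
For $\vec\gamma=\langle\gamma_j\rangle_{j<k}$, we call $p$
\emph{$\vec\gamma$-deep} if it is $(j,\gamma_j)$-deep for every $j<k$.
\end{definition}

A witness for $A$ is also a witness for every superset of $A$.

\begin{lemma}\label{depth}
Let $s$ be a node and let $j<k$.
\begin{enumerate}
\item Every $p\in\beta_s$ is $(j,0)$-deep. If $p$ is $(j,\gamma)$-deep for all
$\gamma$ in a set $\Gamma$, then it is $(j,\gamma')$-deep for all
$\gamma'\leq\sup\Gamma$.
\item The $(j,\gamma)$-deep members of $\beta_s$ form a closed set.
\item If $u\in\beta_s$ and $q_r\in\beta_r$ is $(j,\gamma)$-deep for $u$-almost
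every $r$, then $\lim_{r\to u}q_r$ is $(j,\gamma)$-deep.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(1) is immediate from the definition. For~(2), being $(j,\gamma)$-deep
means omitting every member of a certain family of subsets of $\pred s$.
For~(3), let $\delta<\gamma$ and $A\in\lim_{r\to u}q_r$. Choose $r\in\pred s$
such that $q_r$ is $(j,\gamma)$-deep and contains $A$. Then $A$ has a
$(j,\delta)$-witness at $r$. Since $M_r\subseteq M_s$, it is also a witness
at~$s$.
\end{proof}

The next lemma shows that depth produces closed homogeneous sets.

\begin{lemma}\label{build}
Suppose $X$ is first countable and $0<\alpha<\omega_1$. If $p\in\beta_s$ is
$(j,\alpha)$-deep and $c_j(x_s)\in p$, then there is a continuous injection
$h:\omega^\alpha+1\to X$ whose range is homogeneous in colour $j$.
\end{lemma}

\begin{proof}
For each $y\in X$ fix a decreasing local base
$\langle U_n(y)\rangle_{n<\omega}$ of open sets.

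\emph{The index set.}
Define a tree $W$ of finite sequences of natural numbers, together with ordinals
$\gamma_w$ for $w\in W$. Begin with $\gamma_\emptyset=\alpha$. If $\gamma_w=0$,
then $w$ is a leaf. Otherwise put every $w\cat n$ in $W$. If
$\gamma_w=\delta+1$, let $\gamma_{w\cat n}=\delta$ for all $n$. If $\gamma_w$ is
a limit, let $\langle\gamma_{w\cat n}\rangle_{n<\omega}$ increase to it.

Give $W$ the Kleene--Brouwer order: $v<w$ if $v$ properly extends $w$, or if $v$
is smaller at the first place where they differ. By induction on $\gamma_w>0$,
the extensions of $w$ form an interval of type $\omega^{\gamma_w}+1$. So $W$ has
type $\omega^\alpha+1$. Its leaves are isolated, and any other $w$ has the local
base
\[
\{w\}\cup\{v\in W: v\supseteq w\cat n\text{ for some }n\geq m\}
\qquad(m<\omega).
\]

\emph{The requirements.}
We choose a node $s_w=(x_w,M_w)$ and an ultrafilter $p_w\in\beta_{s_w}$ for each
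$w\in W$, so that:
\begin{enumerate}
\item[(a)] $p_w$ is $(j,\gamma_w)$-deep and contains $c_j(x_w)$;
\item[(b)] if $v<w$, then $(s_v,p_v)\in M_w$, $c\{x_v,x_w\}=j$, and
$c_j(x_w)\in p_v$;
\item[(c)] if $v\supseteq w\cat n$, then $x_v\in U_n(x_w)$.
\end{enumerate}
This suffices. By~(b) the map $w\mapsto x_w$ is injective, since $x_v\in M_w$
and $x_w\notin M_w$, and its range is homogeneous. By~(c) it is continuous.

\emph{The recursion.}
Treat the elements of $W$ one at a time, in nondecreasing order of length plus
sum of entries. This is an enumeration of type $\omega$. Start with
$(s_\emptyset,p_\emptyset)=(s,p)$.

Suppose that (a)--(c) hold on the finite set $F$ of elements treated so far, and
that $e=w\cat n$ comes next. Then $w\in F$, and $F$ contains no extension of
$w\cat m$ for any $m\geq n$. So $e$ lies immediately below $w$ in the ordering
of $F\cup\{e\}$. For $v\in F$ with $v<w$, let
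\[
B_v=\{y\in X\setminus\{x_v\}: c\{x_v,y\}=j\text{ and }c_j(y)\in p_v\}.
\]
Since $\pred{s_v}=\bigcup p_v$, this set is definable in $H(\theta)$ from $X$,
$c$, $j$, $s_v$ and $p_v$. By~(b), therefore, $B_v\in M_w$ and $x_w\in B_v$.

Let $A$ be the set of $r\in\pred{s_w}$ satisfying these finitely many
conditions:
\begin{enumerate}
\item[(i)] $r\in c_j(x_v)$, for each $v\in F$ with $v\geq w$;
\item[(ii)] $x_r\in B_v$ and $(s_v,p_v)\in M_r$, for each $v\in F$ with $v<w$;
\item[(iii)] $x_r\in U_m(x_v)$, whenever $v\cat m\subseteq e$.
\end{enumerate}
Each condition defines a member of $p_w$. For~(i) this follows from (a)
and~(b). For~(ii) it follows from (R2) and (R3). For~(iii) it follows from
(R1), since $x_w\in U_m(x_v)$, by~(c) if $v\neq w$ and trivially if $v=w$.
Hence $A\in p_w$. As $\gamma_e<\gamma_w$, we can let $(s_e,p_e)\in M_w$ be a
$(j,\gamma_e)$-witness for $A$ at $s_w$.

Now (a) holds for $e$ by the definition of a witness, and (c) holds by~(iii).
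For $v\in F$ with $v<e$, requirement~(b) is~(ii). For $v\in F$ with $v>e$, we
have $(s_e,p_e)\in M_w\subseteq M_v$. Also $A\subseteq c_j(x_v)$ by~(i), and
both $s_e\in A$ and $A\in p_e$. This gives the rest of~(b).
\end{proof}

\section{Proof of the Main Theorem}

Assume now that $X$ is first countable and stationary, and fix
$0<\alpha<\omega_1$. In view of Lemma~\ref{build}, our task is to find a
sufficiently deep ultrafilter. Let
\[
D=\{(j,\gamma,s,p): j<k,\ \gamma\leq\alpha+1,\ s\in E,\
p\in\beta_s\text{ is $(j,\gamma)$-deep}\}.
\]
Choose a large regular $\Theta$, a countable $N\prec H(\Theta)$ containing $X$,
$c$, $\alpha$, $H(\theta)$, $E$ and $D$, and an $N$-eligible point $x$. Since
$H(\theta)\in N$, we have $N\cap H(\theta)\prec H(\theta)$. So
\[
t=(x,\,N\cap H(\theta))
\]
is a node, and $\pred t=E\cap N$. Every ordinal $\leq\alpha+1$ belongs to $N$.
Define
\[
\mathcal Z=\{Z\in N: t\in Z\subseteq E\},\qquad
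K=\{p\in\beta_t: Z\in p\text{ for all }Z\in\mathcal Z\}.
\]
The family $\mathcal Z$ is closed under finite intersections, and $K$ is
compact. The following lemma is the only place where eligibility is used.

\begin{lemma}\label{nonempty}
The set $K$ is nonempty.
\end{lemma}

\begin{proof}
Let $Z\in\mathcal Z$, and let $U$ be an open neighbourhood of $x$. The set
$B=\{x_r:r\in Z\}$ belongs to $N$ and contains $x$, so there is some
$y\in B\cap N\cap U$. By elementarity, $y=x_r$ for some $r\in Z\cap N$. Hence
some ultrafilter on $\pred t$ contains all members of $\mathcal Z$ and all the
sets in (R1). The sets in (R2) and (R3), viewed as subsets of $E$, are
themselves members of $\mathcal Z$.
\end{proof}

\begin{lemma}\label{step}
Suppose that $\gamma_j\leq\alpha$ for all $j<k$, and that $K$ has a
$\vec\gamma$-deep member. Then $K$ has a $\vec\gamma$-deep member that is
$(j,\gamma_j+1)$-deep for some $j<k$.
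\end{lemma}

\begin{proof}
Fix a $\vec\gamma$-deep $p\in K$. Call $A\subseteq\pred t$ \emph{barren} if
there is no $j<k$ for which $A$ has a $(j,\gamma_j)$-witness at $t$.

It is enough to find a $\vec\gamma$-deep $p^*\in K$ with no barren member. For
then there is a single $j$ such that every member of $p^*$ has a
$(j,\gamma_j)$-witness, since otherwise the intersection of $k$ counterexamples
would be barren. This makes $p^*$ $(j,\gamma_j+1)$-deep.

Suppose there is no such $p^*$. By Lemma~\ref{depth}(2), the
$\vec\gamma$-deep members of $\beta_t$ form a compact set. So there are
$Z\in\mathcal Z$ and barren sets $A_1,\dots,A_m$ such that
\[
\text{every $\vec\gamma$-deep member of $\beta_t$ that contains $Z$
contains some $A_i$.}
\tag{$**$}\label{cover}
\]

\emph{Iterated reflection.}
Let $Z_0=Z$, and for $a\leq m$ let
\[
Z_{a+1}=\{s\in Z_a:\text{some $\vec\gamma$-deep member of $\beta_s$
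contains }Z_a\}.
\]
Each $Z_a$ belongs to $N$, being definable from $Z$, $D$ and $\vec\gamma$. By
induction, each $Z_a$ contains $t$: if $Z_a\in\mathcal Z$, then $Z_a\in p$, so
$p$ shows that $t\in Z_{a+1}$. By elementarity, there are functions $f_a\in N$
on $Z_{a+1}$ such that $f_a(s)\in\beta_s$ is $\vec\gamma$-deep and contains
$Z_a$.

For $a<b\leq m+1$ and $s\in Z_b$, define $p_s^{b,a}$ by recursion on $b$:
\[
p_s^{a+1,a}=f_a(s),\qquad
p_s^{b+1,a}=\lim_{r\to f_b(s)}p_r^{b,a}.
\]
By Lemmas~\ref{limit} and~\ref{depth}(3), $p_s^{b,a}$ is a $\vec\gamma$-deep
member of $\beta_s$, and it contains $Z_a$. The function $s\mapsto p_s^{b,a}$
belongs to $N$. Furthermore, for $a<b<d\leq m+1$ and $s\in Z_d$,
\[
p_s^{d,a}=\lim_{r\to p_s^{d,b}}p_r^{b,a}.
\tag{$\dagger$}\label{assoc}
\]
For $d=b+1$ this is the definition. Assume it for $d$, let $s\in Z_{d+1}$, and
given $A$ put $A'=\{r\in Z_b:A\in p_r^{b,a}\}$. Then
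\[
A\in p_s^{d+1,a}
\iff \{r:A\in p_r^{d,a}\}\in f_d(s)
\iff \{r:A'\in p_r^{d,b}\}\in f_d(s)
\iff A'\in p_s^{d+1,b},
\]
which is~\eqref{assoc} for $d+1$.

\emph{The pigeonhole.}
Each of the $m+1$ ultrafilters $p_t^{m+1,a}$, for $a\leq m$, is
$\vec\gamma$-deep and contains $Z$. By~\eqref{cover}, there are $a<b\leq m$ such
that $p_t^{m+1,a}$ and $p_t^{m+1,b}$ contain the same barren set $A$.
By~\eqref{assoc}, $p_t^{m+1,b}$-almost every $r$ satisfies
\[
r\in A\cap Z_b\qquad\text{and}\qquad A\in p_r^{b,a}.
\]
Fix such an $r$, and let $q=p_r^{b,a}$. Since $r\in N$, we have
$(r,q)\in N\cap H(\theta)=M_t$. Let $j$ be the colour with $c_j(x_r)\in q$. As
$q$ is $\vec\gamma$-deep, it is in particular $(j,\gamma_j)$-deep. So $(r,q)$ is
a $(j,\gamma_j)$-witness for $A$ at $t$, although $A$ is barren. This is a
contradiction.
\end{proof}

We can now finish. Let $\mathcal G$ be the set of all $\vec\gamma$, with entries
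at most $\alpha+1$, such that $K$ has a $\vec\gamma$-deep member. Order
$\mathcal G$ coordinatewise. It contains the zero vector, by
Lemma~\ref{nonempty}.

Given a nonempty chain in $\mathcal G$, the corresponding sets of deep members
of $K$ are nonempty, closed and nested. They have a common member, which by
Lemma~\ref{depth}(1) shows that the supremum of the chain is in $\mathcal G$. So
$\mathcal G$ has a maximal element $\vec\gamma$. By Lemma~\ref{step}, we must
have $\gamma_j=\alpha+1$ for some $j<k$.

Thus some member of $\beta_t$ is $(j,\alpha+1)$-deep, and so $\pred t$ has a
$(j,\alpha)$-witness $(r,q)$ at $t$. The ultrafilter $q\in\beta_r$ is
$(j,\alpha)$-deep and contains $c_j(x_r)$. Lemma~\ref{build} now gives a
continuous injection $h:\omega^\alpha+1\to X$ with homogeneous range. If $X$ is
Hausdorff, then $h$ is an embedding because its domain is compact, and
$h[\alpha]$ is a homogeneous copy of $\alpha$. The Main Theorem is proved.\qed

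\end{document}
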